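\documentclass[11pt,a4paper,english]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{babel}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{On the three-loop superfield effective potential in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain in closed form the three-loop K\"ahlerian effective potential for any number of real scalar superfields in three dimensions, with an arbitrary classical potential. To this end we prove that the three-dimensional tetrahedral vacuum integral with six arbitrary masses reduces to fourteen dilogarithms.
\end{abstract}

\maketitle

The supersymmetric vacua of a three-dimensional $\mathcal{N}=1$ theory are the stationary points of its K\"ahlerian effective potential, also called the effective superpotential. No holomorphy protects this function, and its radiative corrections can decide the phase structure of a model~\cite{GKW}. In four dimensions the superfield effective potential~\cite{BKY} is known to three loops~\cite{Martin}. In three dimensions, Ferrari {\it et al.}~\cite{Ferrari} set up the superfield calculation and carried it to two loops for a single scalar superfield, on ordinary and on noncommutative spacetime. Two-loop results were later found for the $O(N)$ model~\cite{Lehum}, for the complete dependence on the auxiliary field~\cite{Maluf}, for general $\mathcal{N}=2$ chiral models~\cite{BMS} and for higher-derivative models~\cite{Gama}, and the leading logarithms have been summed~\cite{RG}. To our knowledge, the three-loop term has not been obtained, even for one superfield.

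A general three-loop calculation meets a difficulty which is absent at lower orders. With several superfields, one needs the tetrahedral vacuum integral with six different masses. Rajantie~\cite{Rajantie} evaluated the other three-loop scalar vacuum integrals in three dimensions, but left this one as an integral over the square root of a quartic polynomial, to be done numerically. Broadhurst~\cite{B1,B2} expressed it through dilogarithms when two opposite lines have arbitrary masses and the other four have a common mass. Here we evaluate it for all masses. The answer depends on the roots of a quadratic equation, whose middle coefficient is the same polynomial that the D-algebra of the tetrahedral supergraph produces. With it we find the complete three-loop K\"ahlerian effective potential on commutative spacetime, for any number of superfields, any classical potential, and mass eigenvalues of either sign.

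Our model contains real scalar superfields $\Phi_i$, $i=1,\ldots,N$, with the Euclidean action
\begin{eqnarray}
\label{action}
S[\Phi]=\int d^5z\left[-\frac12\Phi_iD^2\Phi_i+V(\Phi)\right]
\end{eqnarray}
and the weight $e^{-S}$. We normalize $\int d^2\theta\,\theta^2=1$ and write $\delta=(\theta-\theta')^2$ for the Grassmann delta function. In momentum space the kernel of $D^2$ is (see, e.g., \cite{SGRS})
\begin{eqnarray}
E_p(\theta,\theta')=\exp(\theta^\alpha p_{\alpha\beta}\theta'^\beta),
\end{eqnarray}
where $p_{\alpha\beta}$ is symmetric, linear in $p$, and has determinant $p^2$. It follows that $(D^2)^2=-p^2$ and
\begin{eqnarray}
\label{rules}
E_p(\theta,\theta)=1,\qquad E_pE_q=E_{p+q},\qquad E_p\,\delta=\delta,\qquad \delta\,\delta=0,\qquad \int d^2\theta\, d^2\theta'E_p=-p^2,
\end{eqnarray}
the products being pointwise. For $\Phi=\varphi+\theta\psi+\theta^2F$, the bosonic Lagrangian is $\frac12(\partial\varphi_i)^2-\frac12F_i^2+F_iV_i$. Subscripts on $V$ denote derivatives.

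We expand around a background $\Phi$ at which the matrix $V_{ij}$ is nondegenerate, and use an orthonormal basis in which
\begin{eqnarray}
V_{ij}(\Phi)=m_i\delta_{ij},\qquad M_i\equiv|m_i|>0 .
\end{eqnarray}
The effective action then has a derivative expansion, which defines the K\"ahlerian effective potential $K$,
\begin{eqnarray}
\Gamma[\Phi]=\int d^5z\left[K(\Phi)+\mbox{terms with derivatives of }\Phi\right],\qquad K=V+\sum_{L\geq1}\hbar^LK_L .
\end{eqnarray}
The action $\Gamma$ is the sum of the one-particle-irreducible vacuum supergraphs~\cite{Jackiw}. To extract $K$ we hold one vertex fixed, expand the background around that point of superspace, and keep the term without derivatives. Thus $K$ is given by the supergraphs for a constant background, with the last integration $\int d^5z$ omitted. We use dimensional reduction and the $\overline{\rm MS}$ scheme, with $d=3-2\epsilon$ and $\int_p=(e^{\gamma_E}\mu^2/4\pi)^\epsilon\int d^dp/(2\pi)^d$.

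The propagator $G_i$ and, by Eq.~(\ref{rules}), the bubble $\Pi_{ij}$ formed by two parallel lines are
\begin{eqnarray}
\label{prop}
G_i=\frac{1}{m_i-D^2}=\frac{D^2+m_i}{p^2+M_i^2},\qquad \Pi_{ij}=B_{ij}(p)\,(D^2+m_i+m_j).
\end{eqnarray}
Here $B_{ij}$ is the scalar bubble, which for $d=3$ equals $(4\pi p)^{-1}\arctan[p/(M_i+M_j)]$. All these operators commute. Denoting by ${\rm Tr}$ the kernel at coincident points of superspace, we have
\begin{eqnarray}
\label{trace}
\Tr[X(p)D^2+Y(p)]=\int_pX(p),\qquad G_iG_j=-\frac{G_i-G_j}{m_i-m_j}.
\end{eqnarray}
Here and below, a difference quotient at equal masses means the derivative with respect to the mass of that one line. In particular $J_i\equiv\Tr G_i=-M_i/4\pi+O(\epsilon)$.

We first collect the scalar integrals with at most five lines. They are known~\cite{Rajantie}, but we derive the forms needed here. The two divergent ones are $I_{ijk}=\int_x\Delta_i\Delta_j\Delta_k$ and $I_{ijkl}=\int_x\Delta_i\Delta_j\Delta_k\Delta_l$, where $\Delta_i$ is the scalar propagator in position space. As in~\cite{Rajantie}, we split the integration at a small radius $r_0$. Outside, we may set $d=3$ and $\Delta_i=e^{-M_ir}/4\pi r$. Inside, $\Delta_i=\Delta_0+J_i+O(r^{1+2\epsilon})$, and the massless propagator $\Delta_0$ gives, up to $O(\epsilon)$,
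\begin{eqnarray}
\int_{r<r_0}\Delta_0^3=\rho+\frac{\frac12+\gamma_E+\ln\mu r_0}{(4\pi)^2},\qquad
\int_{r<r_0}\Delta_0^4=-\frac{1}{(4\pi)^3r_0},\qquad \rho\equiv\frac{1}{64\pi^2\epsilon}.
\end{eqnarray}
Let $\Sigma$ be the sum of the $M$'s in the integral. Up to terms vanishing with $r_0$, the outer parts are $-(4\pi)^{-2}(\gamma_E+\ln\Sigma r_0)$ and $(4\pi)^{-3}[r_0^{-1}+\Sigma(\gamma_E-1+\ln\Sigma r_0)]$. Hence, for $\epsilon\to0$,
\begin{eqnarray}
\label{sub}
I_{ijk}-\rho=\frac{1}{(4\pi)^2}\left(\frac12-\ln\frac{\Sigma}{\mu}\right),\qquad
I_{ijkl}-\rho\,(J_i+J_j+J_k+J_l)=\frac{\Sigma}{(4\pi)^3}\left(\ln\frac{\Sigma}{\mu}-\frac32\right),
\end{eqnarray}
where the $J$'s keep their exact dependence on $\epsilon$.

The integral with five lines converges. With $\alpha=M_i+M_j$ and $\beta=M_k+M_l$, we define
\begin{eqnarray}
U(\alpha,\beta;M)=(4\pi)^3\int_p\frac{B_{ij}B_{kl}}{p^2+M^2}.
\end{eqnarray}
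Since $\partial_\alpha B_{ij}=-1/[4\pi(p^2+\alpha^2)]$, partial fractions and the first of Eqs.~(\ref{sub}) give
\begin{eqnarray}
\label{dU}
\partial_\alpha U=-\frac{1}{\alpha^2-M^2}\ln\frac{\alpha+\beta}{\beta+M}.
\end{eqnarray}
The solution which vanishes for $\alpha\to\infty$ is
\begin{eqnarray}
\label{U}
U=\frac{1}{2M}\left[\frac{\pi^2}{6}-\Li(\xi)-\Li(\eta)+\Li(\xi\eta)\right],\qquad \xi=\frac{\alpha-M}{\alpha+M},\quad \eta=\frac{\beta-M}{\beta+M}.
\end{eqnarray}

The first two orders of $K$ are now immediate. In all expressions for $K_L$, every index is summed from $1$ to $N$. At one loop $\partial K_1/\partial m_i=J_i/2$. At two loops the supergraphs give $\frac18V_{iijj}J_iJ_j-\frac1{12}V_{ijk}^2\Tr(G_i\Pi_{jk})$, where
\begin{eqnarray}
\label{sunset}
\Tr(G_i\Pi_{jk})=(m_i+m_j+m_k)I_{ijk}.
\end{eqnarray}
After subtraction of the pole,
\begin{eqnarray}
\label{K12}
K_1=-\frac{m_iM_i}{16\pi},\qquad (4\pi)^2K_2=\frac18V_{iijj}M_iM_j-\frac1{12}V_{ijk}^2\,s_{ijk},
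\end{eqnarray}
with
\begin{eqnarray}
\label{s}
s_{ijk}=(m_i+m_j+m_k)\left(\frac12-\ln\frac{M_i+M_j+M_k}{\mu}\right).
\end{eqnarray}
For $N=1$ and $m>0$, the one-loop term and the two-loop logarithm are those of~\cite{Ferrari}. Our coefficient of $V_{iijj}$ is half of the one printed there, and agrees with~\cite{Maluf}.

At the next order we need the two-loop counterterm for a nonconstant background. By Eq.~(\ref{rules}), three parallel lines carrying a total momentum $p$ give $(D^2+m_i+m_j+m_k)$ times a scalar integral with the pole $\rho$. The divergence multiplying the masses is logarithmic, so derivatives of the mass matrix cannot appear in it. Therefore
\begin{eqnarray}
\label{ct}
\delta S=\frac{\rho}{12}\int d^5z\left[V_{ijk}D^2V_{ijk}+3V_{ijk}V_{ijl}V_{kl}\right].
\end{eqnarray}
If $V$ is at most quartic, $\delta S$ has the form of the original action. For other $V$ the model is an effective theory, and Eq.~(\ref{action}) is its renormalized action at the scale $\mu$.

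We turn to three loops. There are eight one-particle-irreducible vacuum supergraphs. One with $n$ vertices carries the sign $(-1)^{n+1}$ and the usual symmetry factor, so that
\begin{eqnarray}
\label{bare}
K_3&=&\frac1{48}V_{iijjkk}J_iJ_jJ_k-\frac1{16}V_{ijkk}V_{ijll}J_kJ_l\,\Tr(G_iG_j)\nonumber\\
&&-\frac1{12}V_{ijkll}V_{ijk}J_l\,\Tr(G_i\Pi_{jk})+\frac18V_{ijll}V_{ikn}V_{jkn}J_l\,\Tr(G_iG_j\Pi_{kn})\nonumber\\
&&-\frac1{48}V_{ijkl}^2\,\Tr(\Pi_{ij}\Pi_{kl})+\frac18V_{ijkl}V_{ijn}V_{kln}\,\Tr(\Pi_{ij}G_n\Pi_{kl})\nonumber\\
&&-\frac1{16}V_{ijn}V_{kln}V_{ijr}V_{klr}\,\Tr(\Pi_{ij}G_n\Pi_{kl}G_r)\nonumber\\
&&-\frac{1}{24(4\pi)^3}V_{i'j'k'}V_{i'jk}V_{ij'k}V_{ijk'}\,\tau_{ijk,i'j'k'}+\delta K_3 .
\end{eqnarray}
Here $\tau/(4\pi)^3$ is the tetrahedral supergraph, and $\delta K_3=\frac12\Tr(G\,\delta S'')$ is the one-loop graph with an insertion of Eq.~(\ref{ct}). The first seven graphs follow from Eqs.~(\ref{trace}) and (\ref{sunset}), together with
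\begin{eqnarray}
\label{chain}
\Tr(\Pi_{ij}\Pi_{kl})&=&(m_i+m_j+m_k+m_l)I_{ijkl},\nonumber\\
\Tr(\Pi_{ij}G_n\Pi_{kl})&=&(m_i+m_j+m_n)(m_k+m_l+m_n)\int_p\frac{B_{ij}B_{kl}}{p^2+M_n^2}-I_{ijkl}.
\end{eqnarray}
The second line holds because the coefficient of $D^2$ in $(D^2+a)(D^2+b)(D^2+m)$ is $(a+m)(b+m)-(p^2+m^2)$.

For the tetrahedron we must integrate the product $\prod_e(E_{p_e}+m_e\delta_e)$, taken over the six lines $e$, over three of the four $\theta$'s. By momentum conservation the product is invariant under a common shift of the $\theta$'s, so any one of them may be set to zero. We sort the terms by the set of lines carrying a $\delta$. If this set contains a closed loop, the term vanishes. If it is one of the sixteen spanning trees, all the $\theta$'s coincide and the integral is $1$. If it consists of two lines, two independent $\theta$'s remain. The exponent is then proportional to the total momentum flowing between them, which is zero, and the integral vanishes. If it is a single line $e$, we put $\theta=0$ at its ends. Only the exponential of the opposite line $\bar e$ then differs from $1$, and it gives $-p_{\bar e}^2$. Finally, the term with no $\delta$ is cubic in the momenta and drops out when all of them are reversed. The numerator is thus
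\begin{eqnarray}
\label{num}
\sum_{\rm trees}\ \prod_{e\in{\rm tree}}m_e-\sum_em_ep_{\bar e}^2=P(m_i,m_j,m_k,m_{i'},m_{j'},m_{k'})-\sum_em_e\,(p_{\bar e}^2+M_{\bar e}^2),
\end{eqnarray}
where a prime marks the opposite line and
\begin{eqnarray}
\label{P}
P(x,y,z,x',y',z')&=&(xx'+yy'+zz')(x+y+z+x'+y'+z')\nonumber\\
&&+\,x'y'z'+x'yz+xy'z+xyz' .
\end{eqnarray}
Cancelling the propagator $\bar e$ leaves the integral $U$ with $e$ as its middle line. Therefore
\begin{eqnarray}
\label{tau}
\tau_{ijk,i'j'k'}=P(m_i,\ldots,m_{k'})\,T(M_i,\ldots,M_{k'})-\sum_em_e\,U(\alpha_e,\beta_e;M_e).
\end{eqnarray}
Here $\alpha_e$ is the sum of the $M$'s of the other two lines at one end of $e$, $\beta_e$ is the same sum at the other end, and $T$ is the convergent scalar integral
\begin{eqnarray}
\label{Tdef}
T(x,y,z,x',y',z')&=&(4\pi)^3\int_{q,k,p}\frac{1}{[q^2+x^2][(q-k)^2+y^2][(q-p)^2+z^2]}\nonumber\\
&&\times\frac{1}{[(k-p)^2+x'^2][p^2+y'^2][k^2+z'^2]} .
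\end{eqnarray}

To evaluate $T$ we use a differential equation in the masses~\cite{Kotikov}, the one employed in~\cite{Rajantie}. We apply $\frac{\partial}{\partial q}\cdot q$ to the integrand of Eq.~(\ref{Tdef}), and express $2q^2$, $2q\cdot(q-k)$ and $2q\cdot(q-p)$ through the denominators. The integral of this total derivative vanishes, which gives
\begin{eqnarray}
(\cD+1)T&=&\frac{1}{2y}\partial_y\left[U(y+z,y'+z';x')-U(x'+y,x+y';z)\right]\nonumber\\
&&+\frac{1}{2z}\partial_z\left[U(y+z,y'+z';x')-U(x'+z,x+z';y)\right],
\end{eqnarray}
where
\begin{eqnarray}
\cD=x\,\partial_x+\frac{x^2+y^2-z'^2}{2y}\,\partial_y+\frac{x^2+z^2-y'^2}{2z}\,\partial_z .
\end{eqnarray}
We introduce the sums of the masses at the four vertices and across the three four-line cuts,
\begin{eqnarray}
\label{ab}
&&a_0=x'+y'+z',\quad a_1=x'+y+z,\quad a_2=x+y'+z,\quad a_3=x+y+z',\nonumber\\
&&b_1=y+y'+z+z',\quad b_2=x+x'+z+z',\quad b_3=x+x'+y+y' .
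\end{eqnarray}
By Eq.~(\ref{dU}), the differential equation becomes
\begin{eqnarray}
\label{pde}
(\cD+1)T=R_0\ln\frac{b_1}{a_0}+R_2\ln\frac{b_3}{a_2}+R_3\ln\frac{b_2}{a_3},
\end{eqnarray}
with
\begin{eqnarray}
R_0=-\frac{y+z}{2yz\,a_1(b_1-a_0)},\qquad R_2=\frac{1}{2y\,a_1(b_3-a_2)},\qquad R_3=\frac{1}{2z\,a_1(b_2-a_3)} .
\end{eqnarray}

We now construct a solution. Below, sums and products over $a$ run over $a_0,\ldots,a_3$, and those over $b$ run over $b_1,b_2,b_3$. Since $\sum a=\sum b$, expansion of the products gives
\begin{eqnarray}
\label{quad}
\prod_a(1+at)-\prod_b(1+bt)=t^2(A+2Pt+Ct^2),\qquad A=2(xx'+yy'+zz'),\quad C=\prod_aa ,
\end{eqnarray}
where $P$ is the polynomial (\ref{P}). Indeed, the monomials of the types $x^2x'$, $xx'y$, $x'y'z'$, $x^2y$, $xyz$ enter the $t^3$ term of the first product with the coefficients $2,4,4,1,2$, and that of the second with $0,2,2,1,2$. The same quadratic governs the stationary points of Racah's sum for the $6j$ symbol, where its discriminant is known to give the volume of a tetrahedron~\cite{PR}. Consider the function
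\begin{eqnarray}
\label{Ttilde}
\tilde T=\int_0^\infty\frac{dt}{A+2Pt+Ct^2}\,\ln\frac{\prod_a(1+at)}{\prod_b(1+bt)},
\end{eqnarray}
which is real analytic for all positive masses. The denominator is $C(t+u_+)(t+u_-)$, where
\begin{eqnarray}
\label{roots}
u_\pm=\frac{P\pm\sqrt{P^2-AC}}{C},\qquad {\rm Re}\,u_\pm>0 .
\end{eqnarray}
For $c>0$ and ${\rm Re}\,u>0$, an integration by parts shows that
\begin{eqnarray}
-\int_0^\infty\frac{\ln(1+ct)}{(t+u)^2}\,dt=\frac{c\ln(cu)}{1-cu}=\frac{d}{du}\Li(1-cu).
\end{eqnarray}
Integrating this identity from $u_+$ to $u_-$, we find, with principal branches throughout,
\begin{eqnarray}
\label{dilog}
\tilde T=\frac{\Lambda(u_-)-\Lambda(u_+)}{2\sqrt{P^2-AC}},\qquad \Lambda(u)=\sum_a\Li(1-au)-\sum_b\Li(1-bu).
\end{eqnarray}
This form, a difference of dilogarithm sums at the two roots of a quadratic, is modelled on the volume formulas for a hyperbolic tetrahedron~\cite{MY}.

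To show that $\tilde T=T$, suppose first that the masses are the edge lengths of a nondegenerate Euclidean tetrahedron $v_0v_1v_2v_3$. Let $x,y,z$ join $v_0$ to $v_1,v_2,v_3$, and let $x',y',z'$ be the opposite edges. Such masses form an open set. On it the $a$'s are the perimeters of the faces, and every difference $b-a$ is positive by the triangle inequality. Setting $t=-1/c$ in Eq.~(\ref{quad}), we get
\begin{eqnarray}
\label{Q}
&&Q(c)\equiv C-2Pc+Ac^2=\prod_a(c-a)-c\prod_b(c-b),\nonumber\\
&&Q(a)=a\prod_b(b-a),\qquad Q(b)=\prod_a(b-a).
\end{eqnarray}
Let $c_1,c_2,c_3$ be the cosines of the angles between the edges at $v_0$. Direct expansion and the law of cosines give
\begin{eqnarray}
a_1a_2a_3-P&=&2xyz+x(y^2+z^2-x'^2)+y(x^2+z^2-y'^2)+z(x^2+y^2-z'^2)\nonumber\\
&=&2xyz\,(1+c_1+c_2+c_3),\nonumber\\
a_1a_2a_3\prod_b(b-a_0)&=&8x^2y^2z^2(1+c_1)(1+c_2)(1+c_3).
\end{eqnarray}
We insert these in the identity $CQ(c)=(C-Pc)^2+c^2(AC-P^2)$ at $c=a_0$, and obtain
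\begin{eqnarray}
\nu^2\equiv AC-P^2=4x^2y^2z^2\,(1-c_1^2-c_2^2-c_3^2+2c_1c_2c_3).
\end{eqnarray}
The right side is four times the Gram determinant of the edges at $v_0$. Thus $\nu>0$ is twelve times the volume.

The operator $\cD$ generates the motion $v_0\to v_1+e^\sigma(v_0-v_1)$, with the other vertices at rest. This motion preserves the primed lengths and the angles at $v_1$. Hence $a_0$, $b_1-a_1$, $b_2-a_2$ and $b_3-a_3$, which contain only primed lengths, are constant along it. The quantity $\nu$ changes in proportion to $x$, and by the law of cosines at $v_1$ so do
\begin{eqnarray}
\label{f}
&&f_+=(x+z')^2-y^2=a_3(b_2-a_1),\qquad f_-=y^2-(x-z')^2=(b_3-a_0)(b_1-a_2),\nonumber\\
&&\tilde f_+=(x+y')^2-z^2=a_2(b_3-a_1),\qquad \tilde f_-=z^2-(x-y')^2=(b_2-a_0)(b_1-a_3).
\end{eqnarray}

Put $u=(P+i\nu)/C$, so that $\nu\tilde T=-{\rm Im}\,\Lambda(u)$. For $c>0$ define the angle $\chi(c)\in(0,\pi)$ by $1-cu=|1-cu|e^{-i\chi(c)}$. Under any variation of the masses,
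\begin{eqnarray}
d\,\Li(1-cu)=-(\ln c+\ln u)\,d\ln(1-cu).
\end{eqnarray}
The terms with $\ln u$ cancel in $d\Lambda$, because $\prod_a(1-au)=\prod_b(1-bu)$ by Eq.~(\ref{quad}). Consequently
\begin{eqnarray}
\label{schlafli}
d(\nu\tilde T)=\sum_b\ln b\;d\chi(b)-\sum_a\ln a\;d\chi(a).
\end{eqnarray}
Since $|1-cu|^2=Q(c)/C$, the angles obey
\begin{eqnarray}
\label{angles}
\cot\chi(c)=\frac{C/c-P}{\nu},\qquad \sin^2\chi(c)=\frac{c^2\nu^2}{CQ(c)},\qquad \sin^2[\chi(c)-\chi(c')]=\frac{(c-c')^2\nu^2}{Q(c)Q(c')}.
\end{eqnarray}
With Eqs.~(\ref{Q}) and (\ref{f}), the last two relations yield
\begin{eqnarray}
\label{const}
\sin^2\chi(a_1)&=&\frac{\nu^2}{a_0(b_1-a_1)f_+\tilde f_+},\nonumber\\
\sin^2[\chi(b_1)-\chi(a_0)]&=&\frac{\nu^2}{a_0(b_1-a_1)f_-\tilde f_-},\nonumber\\
\sin^2[\chi(b_3)-\chi(a_2)]&=&\frac{\nu^2}{(b_2-a_2)(b_3-a_3)f_-\tilde f_+},\nonumber\\
\sin^2[\chi(b_2)-\chi(a_3)]&=&\frac{\nu^2}{(b_2-a_2)(b_3-a_3)f_+\tilde f_-}.
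\end{eqnarray}
All four right sides are constant along the motion, and by continuity so are the angles on the left. As $\cD\nu=\nu$, Eq.~(\ref{schlafli}) reduces to
\begin{eqnarray}
\label{pde2}
\nu\,(\cD+1)\tilde T=\ln\frac{b_1}{a_0}\,\cD\chi(a_0)+\ln\frac{b_3}{a_2}\,\cD\chi(a_2)+\ln\frac{b_2}{a_3}\,\cD\chi(a_3).
\end{eqnarray}

To find the remaining derivatives we apply $\cD$ to $\cot\chi(a)-\cot\chi(a_1)$ and use $\cD\chi(a_1)=0$. Equations~(\ref{Q}) and (\ref{angles}) give
\begin{eqnarray}
\cD\chi(a)=-\frac{a\,\nu}{C\prod_b(b-a)}\,(\cD-1)\,\frac{C(a_1-a)}{a\,a_1}.
\end{eqnarray}
From the definition of $\cD$ we have $\cD a_0=0$, $\cD a_2=a_2(b_2-a_0)/2z$, $\cD a_3=a_3(b_3-a_0)/2y$ and $\cD a_1=\cD a_2+\cD a_3-2x$. These imply
\begin{eqnarray}
(\cD-1)\left[a_2a_3(a_1-a_0)\right]&=&\frac{y+z}{2yz}\,a_2a_3(b_2-a_0)(b_3-a_0),\nonumber\\
(\cD-1)\left[a_0a_3(a_1-a_2)\right]&=&-\frac{1}{2y}\,a_0a_3(b_1-a_2)(b_2-a_2).
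\end{eqnarray}
Thus $\cD\chi(a_0)=\nu R_0$ and $\cD\chi(a_2)=\nu R_2$. The exchange $(y,y')\leftrightarrow(z,z')$ gives $\cD\chi(a_3)=\nu R_3$.

Comparing Eqs.~(\ref{pde}) and (\ref{pde2}), we see that $(\cD+1)(T-\tilde T)=0$. In other words, $x(T-\tilde T)$ is constant along the motion. Now let $v_0$ approach $v_1$, so that $x\to0$, $y\to z'$ and $z\to y'$. In this limit $T$ stays bounded, since $1/q^2$ is integrable at $q=0$. So does $\tilde T$, since $A$, $P$, $C$ and all the $a$'s and $b$'s have positive limits. The constant is therefore zero, and $T=\tilde T$ on an open set. Both functions are real analytic on the connected domain of positive masses, so they agree on all of it:
\begin{eqnarray}
\label{T}
T=\frac{1}{2\sqrt{P^2-AC}}\left[\sum_a\Li(1-au)-\sum_b\Li(1-bu)\right]_{u=u_+}^{u=u_-}.
\end{eqnarray}
This is the tetrahedral integral for six arbitrary positive masses. At $P^2=AC$ one takes the limit, or uses Eq.~(\ref{Ttilde}). For unit masses $A=6$, $P=22$ and $C=81$, so that
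\begin{eqnarray}
\label{T1}
T_1\equiv T(1,\ldots,1)=\frac{1}{\sqrt2}\,{\rm Im}\left[4\,\Li\Big(\frac{5+i\sqrt2}{27}\Big)-3\,\Li\Big(\frac{-7+4i\sqrt2}{81}\Big)\right]\approx0.021738,
\end{eqnarray}
as in~\cite{Rajantie,B1}. For $x=14$, $x'=8$ and the other masses equal to $1$, which is far outside the Euclidean region, $u_+=3/16$ and $u_-=19/400$. Then Eq.~(\ref{T}) gives $1792\,T\approx0.60405$, in agreement with the value $\Li(\frac35)+\frac{\pi^2}{12}-\ln5\ln\frac95$ found in~\cite{B2}.

It remains to remove the poles from Eq.~(\ref{bare}). Taking the second variation of Eq.~(\ref{ct}) at a constant background, and using $\Tr(G_lD^2)=m_lJ_l$, we obtain
\begin{eqnarray}
\delta K_3=\rho J_l\left[\frac14V_{ijkll}V_{ijk}m_k+\frac18V_{ijll}V_{ikn}V_{jkn}+\frac1{12}V_{ijkl}^2(3m_k+m_l)+\frac12V_{ijkl}V_{ijn}V_{kln}\right].
\end{eqnarray}
These four terms combine, in this order, with the third, fourth, fifth and sixth graphs of Eq.~(\ref{bare}). In each of them they replace $I_{ijk}$ or $I_{ijkl}$ exactly by the finite combination in Eq.~(\ref{sub}). In the seventh graph $I_{ijkl}$ cancels from the difference quotient, and the other three graphs have no poles. No further counterterm is needed, and we can set $\epsilon=0$. We define
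\begin{eqnarray}
\label{wh}
w_{ijkl}&=&(M_i+M_j+M_k+M_l)\left(\ln\frac{M_i+M_j+M_k+M_l}{\mu}-\frac32\right),\nonumber\\
h^n_{ij,kl}&=&(m_i+m_j+m_n)(m_k+m_l+m_n)\,U(M_i+M_j,M_k+M_l;M_n).
\end{eqnarray}
The three-loop K\"ahlerian effective potential is then
\begin{eqnarray}
\label{main}
(4\pi)^3K_3&=&-\frac1{48}V_{iijjkk}M_iM_jM_k-\frac1{16}V_{ijkk}V_{ijll}M_kM_l\,\frac{m_i+m_j}{M_i+M_j}\nonumber\\
&&+\frac1{12}V_{ijkll}V_{ijk}M_l\,s_{ijk}+\frac18V_{ijll}V_{ikn}V_{jkn}M_l\,\frac{s_{ikn}-s_{jkn}}{m_i-m_j}\nonumber\\
&&-\frac1{48}V_{ijkl}^2(m_i+m_j+m_k+m_l)\,w_{ijkl}+\frac18V_{ijkl}V_{ijn}V_{kln}\left(h^n_{ij,kl}-w_{ijkl}\right)\nonumber\\
&&+\frac1{16}V_{ijn}V_{kln}V_{ijr}V_{klr}\,\frac{h^n_{ij,kl}-h^r_{ij,kl}}{m_n-m_r}-\frac1{24}V_{i'j'k'}V_{i'jk}V_{ij'k}V_{ijk'}\,\tau_{ijk,i'j'k'} .
\end{eqnarray}
This is our main result. By Eqs.~(\ref{U}), (\ref{s}), (\ref{tau}), (\ref{T}) and (\ref{wh}), it contains no integrals, and no transcendental functions other than logarithms and dilogarithms. It holds at every background with $\det V_{ij}\neq0$. It changes sign under $V\to-V$, as time reversal requires~\cite{GKW}.

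The D-algebra behind Eq.~(\ref{main}) can be tested independently. If the momenta are restricted to one dimension, the model becomes supersymmetric quantum mechanics. Its ground state $e^{-V}$ turns expectation values into ordinary integrals with the weight $e^{-2V}$, so each three-loop supergraph with all $m_e=1$ should equal $1/8$. With the propagator $e^{-|t|}/2$, the scalar integrals with six, five and four lines are $1/96$, $5/288$ and $1/32$. Equations~(\ref{num}) and (\ref{chain}) indeed give
\begin{eqnarray}
\frac{22}{96}-6\cdot\frac{5}{288}=9\cdot\frac{5}{288}-\frac{1}{32}=4\cdot\frac1{32}=\frac18 .
\end{eqnarray}

We now specialize to the single superfield of~\cite{Ferrari}. Let $m=V''$, $M=|m|$, $\ell=\ln(3M/\mu)$ and
\begin{eqnarray}
U_1\equiv U(2,2;1)=\frac{\pi^2}{12}+\Li\Big(-\frac13\Big)\approx0.51343 .
\end{eqnarray}
Since $U$ is homogeneous of degree $-1$, Eq.~(\ref{dU}) gives $\partial_MU=-U_1+\frac43\ln\frac43$ at $(2,2;1)$. The two difference quotients in Eq.~(\ref{main}) then become $-\frac12-\ell$ and $(12\ln\frac43-3U_1)\,m/M$, while $\tau=(22T_1-6U_1)\,m/M$. Hence
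\begin{eqnarray}
\label{single}
(4\pi)^3K_3&=&-\frac{1}{48}V^{(6)}M^3+\frac14V^{(5)}V'''\,mM\left(\frac12-\ell\right)+\big(V^{(4)}\big)^2mM\left(\frac7{16}-\frac13\ln\frac43-\frac{\ell}{3}\right)\nonumber\\
&&+\frac18V^{(4)}(V''')^2M\left(\frac{11}{2}+9U_1-4\ln\frac43-5\ell\right)+\kappa\,(V''')^4\,\frac{m}{M},
\end{eqnarray}
where
\begin{eqnarray}
\kappa=\frac{U_1}{16}+\frac34\ln\frac43-\frac{11}{12}T_1\approx0.2279 .
\end{eqnarray}

As a first example take $V=\lambda\Phi^4/4!$, with $\hat\lambda=\lambda/4\pi>0$. Setting $\hbar=1$, we find
\begin{eqnarray}
\label{quartic}
K&=&\frac{\lambda\Phi^4}{4!}\Big[1-\frac32\hat\lambda+\hat\lambda^2\Big(3\ell-\frac34\Big)\nonumber\\
&&+\,\hat\lambda^3\Big(\frac{87}{8}+15U_1+10\ln\frac43-22T_1-\frac{19}{2}\ell\Big)+O(\hat\lambda^4)\Big].
\end{eqnarray}
The known renormalization group functions of this model are $\beta_\lambda=\frac{10}{3}\hat\lambda^2\lambda$ and $\gamma_\Phi=\hat\lambda^2/12$~\cite{Maluf}. Equation~(\ref{quartic}) satisfies $(\mu\partial_\mu+\beta_\lambda\partial_\lambda-\gamma_\Phi\Phi\partial_\Phi)K=0$, which reads $-3+\frac{10}{3}-\frac13=0$ at two loops and $\frac{19}{2}-\frac32\left(\frac{20}{3}-\frac13\right)=0$ at three loops.

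As a second example take $V=g\Phi^3/3!-\zeta\Phi$, with $g,\zeta>0$. Here $K_3=\kappa\,g^4\,{\rm sgn}(\Phi)/(4\pi)^3$, so the two vacua $\Phi=\pm v$ are not moved by the three-loop term. This term does change the values of $K$ at the vacua. At a stationary point $K=K-\Phi K'$, and with $M=gv$ we obtain the $\mu$-independent series
\begin{eqnarray}
\label{wall}
K(-v)-K(v)=\frac{2M^3}{3g^2}-\frac{M^2}{8\pi}+\frac{g^2M}{32\pi^2}-\frac{\kappa\,g^4}{32\pi^3}+O\Big(\frac{g^6}{M}\Big),
\end{eqnarray}
where the additive constants in $K$ are those given by the supergraphs. The first two terms are the one-loop tension of the supersymmetric domain wall~\cite{RNW}. If the relation between that tension and the stationary values of $K$~\cite{Shizuya} holds at higher orders, which we have not proved, the next two terms are its two- and three-loop corrections.

To conclude, Eq.~(\ref{main}) takes the three-dimensional K\"ahlerian effective potential from two loops to three, for any number of scalar superfields and any classical potential. Equation~(\ref{T}) does not rely on supersymmetry. It completes the list of~\cite{Rajantie}, so that all the scalar three-loop vacuum topologies considered there are now known in terms of dilogarithms for arbitrary masses. Our reduction of the supergraphs also applies to the integrands of the noncommutative theory, because the Moyal factors are even in the momenta and independent of the Grassmann coordinates. We have not evaluated the resulting nonplanar integrals, and they remain an open problem.

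\end{document}
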